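# Breathers in a Piecewise Linear Discrete Schrödinger Model: Exact Nonlinear Stability Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahiri, Panda and Roy obtained linear stability results for 1-site and 2-site breathers in a piecewise linear Schrödinger lattice. We give a necessary and sufficient condition for the *nonlinear* stability of every nodeless breather of this model with no site exactly at the threshold. Site-centred and bond-centred breathers exchange stability infinitely often. The antiphase breather on two adjacent sites recovers its stability beyond the Krein collision. On an explicit parameter range it is stable for all time, although it is a saddle point of the energy. In-phase humps are unstable at every coupling, and this last result holds for all convex nonlinearities, including the cubic one.

PACS number(s): 05.45.-a, 63.20.Pw, 63.20.Ry

---

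Most stability results for multi-site discrete breathers are linear and perturbative. They apply near the anti-continuous limit [1,2] or to widely separated pulses [3]. Linear stability can also mislead, because an internal mode of negative energy may grow by radiating through its harmonics [4,5]. Lahiri, Panda and Roy [6,7] found a piecewise linear model whose linearised problem is solvable at any coupling. They located the stability border of the 1-site breather, found that the antiphase 2-site breather loses stability in a Krein collision, and reported that the in-phase one is always unstable (see also [8]).

In the present paper we treat the full nonlinear dynamics of that model and allow any number of excited sites. Results (I) and (IV) below classify the nodeless breathers. They prove an infinite sequence of stability exchanges, of the kind seen numerically in the saturable lattice [9]. Results (II) and (III) concern the antiphase breather. The closest predecessor of (III) is Maeda's theorem [10] on the stability of *small* excited states trapped by an *external potential*. Related asymptotic stability theorems for single-peaked waves are in [11,12]. We know of no earlier proof of nonlinear stability for an antiphase breather of negative Krein signature in a homogeneous lattice.

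The model is
$$
i\dot\psi+T\psi+F(\psi)=0,\qquad (T\psi)_n=\psi_{n+1}+\psi_{n-1},\qquad F(z)=\gamma\,(|z|-1)_+\frac{z}{|z|},\tag{1}
$$
on $\ell^2(\mathbb Z)$. We take $\gamma>0$, since $\psi_n\to(-1)^n\bar\psi_n$ reverses the sign of $\gamma$. A breather is a nonzero solution $\psi=e^{i\Omega t}\phi$. Its tails are geometric and its recurrence has real coefficients. Hence $\phi$ may be taken real, and $\Omega=\lambda+\lambda^{-1}$ with $0<\lambda<1$. Put
$$
H=\Omega-T,\quad \delta=\Omega-2,\quad r=\lambda^{-1}-\lambda,\quad q=\gamma-\delta,\quad c=\gamma/q .
$$
The spectrum of $H$ is the band $B=[\delta,\delta+4]$. The profile solves $H\phi=F(\phi)$, and the scalar product with $\phi$ shows that $q>0$.

A site is *high* if $|\phi_n|>1$, and $S$ is the set of high sites. Throughout we assume that no $|\phi_n|$ equals $1$, so that (1) is analytic near the breather. The level $c>1$ is the positive root of $F(c)=\delta c$. A *hump* is a maximal run of consecutive sites with $\phi_n\ge c$, or with $\phi_n\le -c$. Since
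$$
\phi_{n+1}-2\phi_n+\phi_{n-1}=\delta\phi_n-F(\phi_n),\tag{2}
$$
every positive local maximum and every negative local minimum lies in a hump.

The breather is *stable* if all solutions starting sufficiently close to the circle $\{e^{i\vartheta}\phi\}$ stay within any prescribed $\ell^2$ distance of it for all time. Otherwise it is *unstable*.

In the rotating frame $\psi=e^{i\Omega t}u$, the conserved norm and Hamiltonian are
$$
P=\|u\|^2,\qquad E=\tfrac12\langle Hu,u\rangle-\tfrac\gamma2\sum_n(|u_n|-1)_+^2 .
$$
Linearising with $u=\phi+x+iy$ gives the operator
$$
\mathcal A(x,y)=(L_-y,-L_+x),\qquad L_+=H-\gamma 1_S,\qquad L_-=H-\gamma(1-|\phi|^{-1})1_S .\tag{3}
$$
Its eigenvalues $p$ are the *growth rates*. We write $n(\cdot)$ for the number of negative eigenvalues. By Sturm's theorem [13], eigenvalues of such Jacobi operators below $B$ are simple, and the $j$th eigenvector has $j-1$ sign changes. As $L_-\phi=0$, the number $n(L_-)$ counts the sign changes of $\phi$.

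To remove the phase, write
$$
u=e^{i\vartheta}\Big(\sqrt{P-\|\zeta\|^2}\,\frac{\phi}{\|\phi\|}+\zeta\Big),\qquad \zeta=x+iy\perp\phi .\tag{4}
$$
Then $\mathrm{Im}\langle u,du\rangle=P\,d\vartheta+\mathrm{Im}\langle\zeta,d\zeta\rangle$. So $x,y$ are canonical variables, with Hamiltonian $h_P(\zeta)=E(u)-E(\phi)$. At $P_0=\|\phi\|^2$ the origin is an equilibrium, and its Hessian consists of the compressions $\hat L_\pm$ of $L_\pm$ to $\phi^\perp$.

The operator $\mathcal A$ maps into $\{x\perp\phi\}$ and annihilates $(0,\phi)$. The reduced linearisation $\hat{\mathcal A}$ therefore has the same spectrum, with the multiplicity of $0$ lowered by two. Also $\hat L_-$ is invertible and $n(\hat L_-)=n(L_-)$.

We need three criteria, of types going back to [14], [15] and [16] respectively.

*(a) There are at least $n(\hat L_+)-n(\hat L_-)$ positive growth rates, counted with multiplicity.* The operator $\hat L_++p^2\hat L_-^{-1}$ has positive essential spectrum for $p\ge0$. It has $n(\hat L_+)$ negative eigenvalues at $p=0$, and $n(\hat L_-)$ for large $p$. Each passage of an eigenvalue through zero gives a growth rate.

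A growth rate with positive real part implies instability. Indeed, an equilibrium of a $C^2$ differential equation in a Banach space is unstable when its linearisation has spectrum in $\mathrm{Re}\,p>0$ [17].

*(b) If both $\hat L_\pm$ are positive definite, the breather is stable.* Near the origin the conserved quantities satisfy $h_P\ge C^{-1}\|\zeta\|^2-C|P-P_0|$.

*(c) If $\hat L_->0$, and $\hat L_+\ge0$ has a one-dimensional kernel $\mathbb Rv$, the breather is unstable.* We use a Chetaev function. Write $h_{P_0}=U(x)+K(x,y)$ with $K(x,0)=0$. Since $K$ is even in $y$, near the origin
$$
K\ge0,\qquad \langle K_y,y\rangle\ge C^{-1}\|y\|^2,\qquad K_y=O(\|y\|),\qquad K_x=O(\|y\|^2).
$$

For real $u$ near $\phi$ we have exactly $E(u)-E(\phi)=\frac12\langle L_+(u-\phi),u-\phi\rangle$. Moreover,
$$
\langle L_+\phi,\phi\rangle=-\gamma\sum_{n\in S}|\phi_n|<0 .\tag{5}
$$
Hence $v'=v+\epsilon\phi$ is a negative direction of $L_+$ for one sign of $\epsilon$. The point $\phi-2\langle\phi,v'\rangle v'/\|v'\|^2$ has the norm of $\phi$ and lower energy, and it tends to $\phi$ as $\epsilon\to0$. So $U$ takes negative values arbitrarily near $0$.

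Let $s$ be the coordinate along $v$. Let $\xi$ be the transverse coordinate, measured from the minimiser of $U$ at fixed $s$. Then $U=U_0(s)+U_1(s,\xi)$ with $U_1$ comparable to $\|\xi\|^2$. The analytic function $U_0$ is not identically zero, so it vanishes to a finite order $j\ge3$. The vector field
$$
X=(U_0/U_0')\,\partial_s+j^{-1}\xi\cdot\partial_\xi
$$
has derivative $j^{-1}I$ at the origin, and $XU=U_0+(2/j+o(1))U_1\le U$. Therefore
$$
\frac{d}{dt}\langle X(x),y\rangle=\langle DX\,K_y,y\rangle-\langle X,K_x\rangle-XU\ \ge\ -U\ \ge\ -h_{P_0}.
$$
Every solution with $h_{P_0}<0$ must then leave a fixed neighbourhood of the origin. This proves (c).

We now turn to breathers with one hump, of which the 1-site breather is the narrowest. For $q<4$ define $k\in(0,\pi)$, $\beta\in(0,\pi/2)$ and a width $W$ by
$$
q=4\sin^2\frac k2,\qquad \tan\beta=\frac{1-\lambda}{1+\lambda}\cot\frac k2,\qquad W=\frac{\pi+2\beta}{k}.\tag{6}
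$$
The second relation is equivalent to $\sin^2\beta=(4-q)\delta/4\gamma$. At fixed $\lambda$, $W$ decreases from $\infty$ to $1$ as $\gamma$ increases. For $m\ge2$ let $\Gamma_m(\lambda)$ be the value of $\gamma$ at which $W=m$, and set $\Gamma_0=\Gamma_1=\infty$. In particular, $\Gamma_2=1+\lambda^{-1}$ and $\Gamma_3=\lambda^{-1}$. Finally, put
$$
\theta=\frac{k(W-m)}2,\qquad \tau=\frac{\tan\theta}{\tan(k/2)},\qquad
D_m=\frac{r+\delta(m+\tau)}{q}\ \ (m\ge2),\qquad D_1=\frac r{\gamma-r}.\tag{7}
$$

**(I)** *A one-hump breather with $m$ high sites requires $\Gamma_{m+1}<\gamma<\Gamma_{m-1}$. For each such $\gamma\ne\Gamma_m$ there is exactly one, up to translation and phase. A one-hump breather is stable if and only if*
$$
\gamma<\Gamma_m\quad\text{and}\quad \partial_\Omega^2D_m>0,\tag{8}
$$
*the derivative being taken at fixed $\gamma$. In the window $\Gamma_{m+1}<\gamma<\Gamma_m$, the function $\partial_\Omega^2D_m$ increases strictly with $\Omega$. It is positive there whenever $\gamma\le\Omega-4/\Omega$.*

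To prove this, let $H_j=H-\gamma1_{[1,j]}$, and let $\mu_j$ be its second min-max value. For $j\le1$ we have $\mu_j>0$. For $j\ge2$ and $W=j$, the sequence $\sin k(n-\frac{j+1}2)$ matches tails of ratio $\lambda$, by (6). This gives an odd null vector of $H_j$ with one sign change. By monotonicity in $\gamma$, $\mu_j$ has the sign of $\Gamma_j-\gamma$.

A one-hump breather may be taken positive. By (2) it is concave on the hump and convex elsewhere. So $v_n=\phi_{n+1}-\phi_n$ changes sign exactly once, and after a translation $S=[1,m]$.

Taking differences in the profile equation gives $(Hv)_n=\gamma t_nv_n$. Here $t_n=1$ for $1\le n<m$, $0<t_0,t_m<1$, and $t_n=0$ otherwise. Zero is thus the second eigenvalue of $H-\gamma t$. As $v_0\neq0$, comparison gives the strict inequalities $\mu_{m+1}<0<\mu_{m-1}$, which is the stated range.

Now $L_+=H_m$ has a negative eigenvalue by (5). Its third min-max value is at least $\mu_{m-1}>0$, by rank-one interlacing. So $L_+$ is invertible unless $\gamma=\Gamma_m$, and uniqueness follows from
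$$
L_+\phi=-\gamma1_S .\tag{9}
$$

For existence with $m=1$ or $m=2$, take the amplitude $\gamma/(\gamma-r)$ or $\gamma/(\gamma+1-\lambda^{-1})$ on $S$, with geometric tails. For $m\ge3$, and more generally whenever $|W-m|<1$, take
$$
\phi_n=c+\frac{\sqrt{\gamma\delta}}{q\cos\theta}\cos k\Big(n-\frac{m+1}2\Big),\qquad 0\le n\le m+1 .\tag{10}
$$
Substituting $km/2=\pi/2+\beta-\theta$ gives
$$
\phi_m=1+\frac{1-\lambda}{2\lambda}(1+\tau),\qquad \phi_{m+1}=1-\frac{1-\lambda}2(1-\tau)=\lambda\phi_m .
$$
So (10) matches geometric tails, and $\phi_{m+1}<1<\phi_m$ because $|\tau|<1$. The profile decreases from its centre, since $k(m-1)/2<\pi$. It is therefore the required breather.

If $\gamma>\Gamma_m$, then $n(L_+)=2$ and (a) gives instability.

If $\gamma=\Gamma_m$, then $L_+$ has an odd null vector $v$, and by (9) the odd part of $\phi$ is a multiple of $v$. When that part is nonzero, some $\phi+sv$ is orthogonal to $\phi$. It is a negative direction by (5), so (a) applies. When $\phi$ is even, the kernel of $\hat L_+$ is spanned by $v$ and at most one even vector. Then either (a) or (c) applies. If the even vector is present, (c) is used in the invariant subspace of even sequences.

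It remains to treat $\gamma<\Gamma_m$, where $n(L_+)=1$. Summing the profile equation gives $\delta\sum_n\phi_n=\gamma\sum_S(\phi_n-1)$, from which $\sum_S(\phi_n-1)=D_m$. By (9), $\partial_\Omega\phi=-L_+^{-1}\phi$. Hence
$$
\gamma\,\partial_\Omega D_m=\|\phi\|^2,\qquad
\gamma\,\partial_\Omega^2D_m=-2\langle L_+^{-1}\phi,\phi\rangle,\qquad
\gamma\,\partial_\Omega^3D_m=6\|L_+^{-1}\phi\|^2>0 .\tag{11}
$$
The usual Vakhitov–Kolokolov alternative [15] now applies. According as $\langle L_+^{-1}\phi,\phi\rangle$ is negative, zero or positive, $\hat L_+$ is positive definite, is nonnegative with a one-dimensional kernel, or has a negative eigenvalue. Criteria (b), (c) and (a) give (8).

Finally, the inequality $\gamma\le\Omega-4/\Omega$ is equivalent to $\sin^2\beta\ge\frac12$. It implies $q<\min(2,\delta)$ and $m\ge2$. At fixed $\gamma$, the following are then increasing convex functions of $\Omega$:
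$$
\frac\delta q,\qquad \cot\frac k2=\sqrt{\frac4q-1},\qquad -k=-\arccos\Big(1-\frac q2\Big),\qquad
2\beta=\frac\pi2+\arcsin\Big(\frac{(4-q)\delta}{2\gamma}-1\Big).
$$
So is $\theta=\pi/2+\beta-mk/2$, which lies in $(0,\pi/2)$. Products of positive increasing convex functions are convex, so $\delta(m+\tau)/q$ is convex. The remaining term of $D_m$ satisfies
$$
\partial_\Omega^2\frac rq=-\frac4{r^3q}+\frac{2\Omega}{rq^2}+\frac{2r}{q^3}>0,
$$
because $q<\delta<r^2$. This completes the proof of (I).

For $m=1$ we have $\|\phi\|^2=\gamma^2\Omega/[r(\gamma-r)^2]$, and (8) becomes $\gamma<r(\Omega^2+2)/2$. This is the linear border $\bar\gamma$ of [7]. It is thus the nonlinear border too, and the breather is unstable on it.

For $m=2$ we have $\|\phi\|^2=2\gamma^2/[(1-\lambda^2)(\gamma+1-\lambda^{-1})^2]$. The in-phase breather on two adjacent sites is therefore stable exactly when
$$
\lambda^{-1}<\gamma<\min(1+\lambda^{-1},\ \lambda^{-3}-1).\tag{12}
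$$
An example is $\lambda=\frac12$, $2<\gamma<3$. This is an exception to the instability of in-phase 2-site breathers reported in [7,8].

For $\Omega-2<\gamma\le\Omega-4/\Omega$ and non-integer $W$, there are two one-hump breathers, one site-centred and one bond-centred. The stable one has $m=\lfloor W\rfloor$. As $\gamma\downarrow\Omega-2$, the two kinds exchange stability infinitely often. Stable breathers thus exist for *every* $\lambda\in(0,1)$, including those beyond the critical decay rate $\lambda_c$ of [7].

We next consider the antiphase breather of [7], with $S=\{0,N\}$. Put
$$
\kappa=\frac r{1-\lambda^N},\qquad d=\gamma-\kappa .
$$
The breather exists for $\gamma>\kappa/(1-\lambda)$, and $\phi_0=-\phi_N=\gamma/d$. Thus $L_-=H-\kappa1_S$ and $L_+=L_--d\,1_S$.

Let $e_\pm$ be the symmetric and antisymmetric unit vectors supported on $S$. With $\chi+\chi^{-1}=\Omega-s$ and $|\chi|\le1$, define
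$$
g_\pm(s)=\frac{1\pm\chi^N}{\chi^{-1}-\chi},\qquad R_\pm=\frac{g_\pm}{1-\kappa g_\pm},\qquad f_\pm(s^2)=\frac{R_\pm(s)+R_\pm(-s)}2 .\tag{13}
$$
Here $g_\pm$ and $R_\pm$ are the diagonal elements of $(H-s)^{-1}$ and $(L_--s)^{-1}$ at $e_\pm$. None of these functions depends on $\gamma$.

Below $B$, the functions $g_\pm$ are positive and increasing, with $g_+>g_-$ and $\kappa g_-(0)=1$. Above $B$ they are negative. So $L_-$ has two eigenvalues: $0$, which is antisymmetric, and $-s_0<0$, which is symmetric.

We make two assumptions:
$$
s_0<\delta,\qquad d\,R_\pm\Big(2\cos\frac{j\pi}N-\Omega\Big)\ne2\quad\big(0<j<N,\ \pm=(-1)^{j+1}\big).\tag{14}
$$
The first means $\kappa g_+(-\delta)<1$. It holds for all $N$ if $\lambda\le\frac14$, and for any $\lambda$ if $N$ is large. The second excludes at most $N-1$ values of $\gamma$. Write $I=(s_0^2,\delta^2]$ and $I'=[(\delta+4)^2,\infty)$.

**(II)** *Under (14), all growth rates are imaginary if and only if $d f_-(0)\le1$ and the equation $d f_+(w)=1$ has a root in $I\cup I'$. A root in $I$ exists exactly for $d\le d_H=1/\min_I f_+$. For $N\ge2$ there is never a root in $I'$. For $N=1$ there is one exactly for $d\ge d_H'=1/\max_{I'}f_+$, and $d_H<d_H'<\infty$.*

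We first examine the band. Inside it $\chi=e^{\pm i\varphi}$ with $0<\varphi<\pi$, and
$$
|\mathrm{Im}\,g_\pm|=\frac{1\pm\cos N\varphi}{2\sin\varphi}.
$$
So $g_\pm$ is real only where it vanishes. At each band edge, one of $g_\pm$ has a simple pole in $\chi$. The other equals $N/2>1/\kappa$ at the lower edge and $-N/2$ at the upper edge.

It follows that the Wronskian $(\chi^{-1}-\chi)(1-\kappa g_+)(1-\kappa g_-)$ of the Jost solutions of $L_-$ has no zero on $B$. Therefore
$$
|(L_--s)^{-1}_{nn'}|\le C(1+|n|)(1+|n'|)\quad\text{for } s\notin B \text{ near } B,\tag{15}
$$
and $f_\pm$ extend continuously to both sides of the band. At the points inside the band where $f_\pm$ is real, (14) gives $df_\pm\ne1$. Hence $1-df_\pm$ has no zero inside the band.

The operator $\mathcal A$ is a rank-two perturbation of $(x,y)\mapsto(L_-y,-L_-x)$, with perturbation determinant
$$
\Delta=(1-df_+(w))(1-df_-(w)),\qquad w=-p^2 .\tag{16}
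$$
Growth rates off the imaginary axis correspond to zeros with $w\notin[0,\infty)$. In terms of the spectral measures $\rho_\pm$ of $L_-$ at $e_\pm$,
$$
f_-(w)=\int_B\frac{s\,\rho_-(ds)}{s^2-w},\qquad f_+(w)=\frac a{w-s_0^2}+\int_B\frac{s\,\rho_+(ds)}{s^2-w},\tag{17}
$$
where $a=s_0\,\rho_+(\{-s_0\})>0$. The function $f_-$ is nonreal off the real axis, and it increases from $0$ on $(-\infty,\delta^2]$. It therefore gives an unstable root exactly when $df_-(0)>1$.

Suppose $df_+(w_1)=1$ with $w_1\in I\cup I'$. Subtracting (17) at $w$ and at $w_1$ gives
$$
1-df_+(w)=\frac{w-w_1}{w-s_0^2}\,G(w),\qquad
G(w)=1+d\int_B\frac{(s^2-s_0^2)\,s\,\rho_+(ds)}{(w_1-s^2)(s^2-w)} .\tag{18}
$$
The measure multiplying $1/(s^2-w)$ has one sign, so $G$ has no nonreal zero. If $w_1\in I'$, then $G>1$ for $w\le\delta^2$. If $w_1\in I$, then $G$ decreases on that half-line, and $G(s_0^2)=da/(w_1-s_0^2)>0$. In neither case is there a negative root.

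Conversely, on symmetric sequences $L_-L_+$ is self-adjoint for the form $\langle L_-^{-1}x,x\rangle$, which has one negative square. By Pontryagin's theorem [18], such an operator has an eigenvector. The eigenvalue equation is
$$
(L_-^2-w)x=d\,\langle e_+,x\rangle L_-e_+ .
$$
Here $\langle e_+,x\rangle\ne0$, since the only symmetric eigenvector of $L_-^2$ is the positive ground state of $L_-$. Hence $w\neq s_0^2$ and $df_+(w)=1$.

This is impossible inside the band. It is also impossible on $[0,s_0^2)$, where $R_+(\pm\sqrt w)<0$. So if $I\cup I'$ contains no root, then $w\notin[0,\infty)$ and there is an unstable growth rate.

On $I$, the function $f_+$ is positive and tends to $\infty$ at $s_0^2$. This gives $d_H$. On $I'$, (17) gives
$$
(w-s_0^2)f_+(w)<a-\int_Bs\,\rho_+(ds)=-\langle e_+,L_-e_+\rangle=
\begin{cases}\kappa-\Omega<0,&N\ge2,\\ 2-\lambda>0,&N=1,\end{cases}\tag{19}
$$
with equality in the limit $w\to\infty$. This gives the claims about $I'$. By (18), a root in $I'$ excludes one in $I$, so $d_H'>d_H$. This proves (II).

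The Krein collision of [7] is thus at $\gamma_H=\kappa+d_H$. For $N\ge2$ the resulting instability persists for all larger $\gamma$ allowed by (14). For $N=1$ the symmetric mode comes out above the band, with a real frequency again.

Criterion (b) is of no use for this breather. Since $n(\hat L_-)=1$, it is a saddle point of $E$ at fixed norm. Nevertheless, the following holds.

**(III)** *Assume (14) and $df_-(\delta^2)<1$. Assume also one of the following:*

*(i) $df_+(\delta^2)<1$, and no integer multiple of $\nu$ lies in $B$, where $\nu^2$ is the root in $I$;*

*(ii) $df_+((\delta+4)^2)>1$, in which case $\nu^2$ denotes the root in $I'$.*

*Then the antiphase breather is stable. A solution starting at a sufficiently small $\ell^2$ distance $\varepsilon_0$ from its orbit stays within $C\varepsilon_0$ for all time. As $t\to\infty$, it approaches, locally in $n$, an invariant torus or circle of breathers with at most two frequencies.*

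In both cases $G$ in (18) is positive at the two band edges. By monotonicity it is positive on both real half-lines outside the band, and the same holds for $1-df_-$. So the only zero of $\Delta$, boundary values on the band included, is a simple one at $w=\nu^2$.

By the Weinstein–Aronszajn formula [19], the perturbation changes the algebraic multiplicity of an isolated eigenvalue by the order of $\Delta$ there. The poles of $\Delta$ remove $\pm is_0$. The spectrum of $\mathcal A$ thus consists of the bands $\pm iB$, a double eigenvalue $0$, and simple eigenvalues $\pm i\nu$. In both cases no multiple of $\nu$ lies in $B$.

Let $\Pi_\pm$ be the Riesz projections of the two bands, and $\Pi_0$ that of the eigenvalues. Put $\|u\|_{\pm\alpha}=\|e^{\pm\alpha|n|}u\|$, with $\alpha>0$ small. We write $J(x,y)=(-y,x)$ for multiplication of $u$ by $i$, to distinguish it from the $i$ of the complexification. The proof has three steps.

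*The first step is a local decay estimate*, of the Kato smoothing type used in [12,20]. Suppose that $v=\Pi_\pm v$ solves $\dot v=(\mathcal A+i\varpi(t))v+\Pi_\pm\mathfrak f$, with $\varpi$ a real scalar. Then, uniformly in $t_1$ and $\varpi$,
$$
\int_0^{t_1}\|v\|_{-\alpha}^2\,dt\le C\Big(\|v(0)\|^2+\int_0^{t_1}\|\mathfrak f\|_\alpha^2\,dt\Big).\tag{20}
$$

A scalar phase removes $\varpi$. Near the bands, (15), the rank-two resolvent formula and the lower bound on $|\Delta|$ show that $(p-\mathcal A)^{-1}$ is bounded from $\|\cdot\|_\alpha$ to $\|\cdot\|_{-\alpha}$. For small $\alpha$, the projections are bounded in both norms. Hence $(p-\mathcal A)^{-1}\Pi_\pm$ has this bound throughout $\mathrm{Re}\,p>0$. The Laplace transform and Plancherel's theorem give (20) when $v(0)=0$.

For the initial datum, let $\mathcal A_1$ be $-JH$ with one bond cut. On each half-line, the sine transform and Plancherel's theorem give $\int|(e^{itT}u)_n|^2dt\le2n\|u\|^2$ at the $n$th site from the cut. Now apply $\Pi_\pm$ to
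$$
e^{t\mathcal A}=e^{t\mathcal A_1}+\int_0^te^{(t-t')\mathcal A}(\mathcal A-\mathcal A_1)e^{t'\mathcal A_1}\,dt' .
$$
As $\mathcal A-\mathcal A_1$ has finite support, the case already proved yields (20).

We also use a device of Buslaev and Perelman [21]:
$$
\|\Pi_\pm(J\pm i)\eta\|_\alpha\le C\|\eta\|_{-\alpha}.\tag{21}
$$
The band projections $\Pi^0_\pm$ of $-JH$ satisfy $\Pi_\pm^0(J\pm i)=0$. By the resolvent identity, $\Pi_\pm-\Pi_\pm^0$ is a contour integral of a finitely supported matrix placed between two free resolvents. These decay exponentially on the contour, which proves (21).

*The second step is the construction of an invariant manifold.* It is Lyapunov's centre theorem for the reduced system (4), with a parameter. Two-frequency lattice breathers were constructed earlier in [22].

The reduced vector field is analytic in $\|\cdot\|_\alpha$. In that norm, $ij\nu-\hat{\mathcal A}$ is Fredholm of index zero for each integer $j$, being a finite-rank modification of an invertible free operator. For $j\ne\pm1$ it is injective, hence invertible. The inverses are $O(1/|j|)$ for large $j$.

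We seek solutions $Z(\nu't)$ of norm $P=Q$ near $P_0$, with $Z(\varphi)$ of period $2\pi$ and of class $H^1$ in $\varphi$. Let $z\in\mathbb C$ be the amplitude of the internal mode in the first harmonic. The implicit function theorem determines all other components analytically in $(z,\bar z,\nu',Q)$.

By invariance under shifts of $\varphi$, the remaining equation has the form
$$
z\,\mathfrak b(|z|^2,\nu',Q)=0,\qquad \mathfrak b(0,\nu',P_0)=i(\nu'-\nu).
$$
The reversal $(x,y,\varphi)\to(x,-y,-\varphi)$ makes $\mathfrak b$ purely imaginary. So the equation determines a real $\nu'(|z|^2,Q)$.

Insert $\zeta=Z(0)$ and $P=Q$ in (4). This gives a four-dimensional invariant manifold
$$
\Phi(\Theta)=e^{J\vartheta}\Psi(Q,z),\qquad \Theta=(\vartheta,Q,z),\qquad \|\Psi\|^2=Q,
$$
which is analytic in $\|\cdot\|_\alpha$. The flow $\dot\Theta=Y(\Theta)$ on it has $\dot Q=0$ and $\dot z=i\nu'z$, and $Y$ vanishes at the breather.

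The tangent space at $\phi$ is invariant under $\mathcal A$, with eigenvalues $0,0,\pm i\nu$. It is therefore the range of $\Pi_0$. Since $\mathcal A$ is Hamiltonian, the form $\sigma=\mathrm{Im}\langle\cdot,\cdot\rangle$ is nondegenerate on this range, and its $\sigma$-complement is $\ker\Pi_0$.

*The third step controls the motion along the manifold.* By the implicit function theorem, a solution near the orbit can be written as
$$
u=\Phi(\Theta)+\varrho,\qquad \varrho=e^{J\vartheta}\eta,\qquad \sigma(\varrho,\partial_j\Phi)=0\quad(j=1,\dots,4).
$$
Write the equation as $\dot u=V(u)$, so that $V(\Phi)=D\Phi\,Y$. Put $\Lambda=\dot\Theta-Y$. Then
$$
\dot\varrho=V'(\Phi)\varrho+\mathcal N-D\Phi\,\Lambda .\tag{22}
$$
The model is linear below the threshold. So $\mathcal N$ is supported on $S$ and is $O(\|\eta\|_{-\alpha}^2)$.

Differentiating $V(\Phi)=D\Phi\,Y$, and using the orthogonality conditions and the fact that $V'$ is Hamiltonian, gives
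$$
\sigma(V'(\Phi)\varrho,\partial_j\Phi)=-\sigma(\varrho,D\partial_j\Phi\,Y).
$$
The terms linear in $\varrho$ alone therefore cancel in the time derivative of the orthogonality conditions. What remains is
$$
\sigma(D\Phi\,\Lambda,\partial_j\Phi)-\sigma(\varrho,D\partial_j\Phi\,\Lambda)=\sigma(\mathcal N,\partial_j\Phi).
$$
Hence $|\Lambda|\le C\|\eta\|_{-\alpha}^2$. In particular,
$$
|\dot Q|+\Big|\frac{d|z|}{dt}\Big|\le C\|\eta\|_{-\alpha}^2 .\tag{23}
$$

Suppose that $|Q-P_0|+|z|+\|\eta\|\le\varepsilon$ on $[0,t_1]$. Then (22) reads
$$
\dot\eta=\mathcal A\eta-\dot\vartheta J\eta+\mathfrak f,\qquad |\dot\vartheta|\le C\varepsilon,\qquad \|\mathfrak f\|_\alpha\le C\varepsilon\|\eta\|_{-\alpha}.
$$
The orthogonality conditions give $\|\Pi_0\eta\|\le C\varepsilon\|\eta\|_{-\alpha}$. By (21), estimate (20) applies to $\Pi_\pm\eta$, with $\varpi=\pm\dot\vartheta$ and a forcing bounded by $C\varepsilon\|\eta\|_{-\alpha}$. For a fixed small $\varepsilon$ these terms can be absorbed, which leaves
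$$
\int_0^{t_1}\|\eta\|_{-\alpha}^2\,dt\le C\|\eta(0)\|^2\le C\varepsilon_0^2 .\tag{24}
$$

By (23), $Q$ and $|z|$ change by at most $C\varepsilon_0^2$. The condition $\sigma(\varrho,\partial_\vartheta\Phi)=0$ gives $P=Q+\|\eta\|^2$. Conservation of $P$ then yields $\|\eta\|\le C\varepsilon_0$.

For small $\varepsilon_0$ these bounds improve the assumed one, so they hold for all $t>0$. Negative times follow by reversal. Finally, $Q$ and $|z|$ converge by (23) and (24). Also $\|\eta\|^2_{-\alpha}\to0$, since it is integrable and has a bounded derivative. This proves (III).

For $N=1$ the hypotheses are elementary. Let $\ell=1/\lambda\ge4$, so that (14) holds and $\kappa=\ell+1$. Then
$$
R_+=\frac1{\chi^{-1}-\ell-2},\qquad R_-=\frac1{\chi^{-1}-\ell}.
$$
At $s=-\delta$ and $s=-\delta-4$, we have $\chi^{-1}=2\ell-2+\epsilon_1$ and $\chi^{-1}=2\ell+2+\epsilon_2$ respectively. Here $\epsilon_i=2\lambda-\chi\in(\lambda,2\lambda)$. The reciprocals of $f_+(\delta^2)$, $f_+((\delta+4)^2)$ and $f_-(\delta^2)$ are
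$$
d_1=\frac{2(\ell+1)(\ell-4+\epsilon_1)}{5-\epsilon_1},\quad
d_2=\frac{2(\ell+3)(\ell+\epsilon_2)}{3-\epsilon_2},\quad
d_3=\frac{2(\ell-1)(\ell-2+\epsilon_1)}{1-\epsilon_1}.
$$

Case (ii) is the range $d_2<d<d_3$. Using the bounds on $\epsilon_i$, we find that *the antiphase breather on adjacent sites is stable whenever*
$$
\frac{2(\ell+3)(\ell^2+2)}{3\ell-2}\ \le\ \gamma-\ell-1\ \le\ 2(\ell-1)^2 .\tag{25}
$$
This interval is nonempty for every $\lambda\le\frac16$, and it lies wholly beyond the Krein collision. For $\lambda=\frac1{10}$ it contains $106\le\gamma\le173$.

Case (i) is the range $d<d_1$, with the resonant values removed. These are few. Along this branch $d=1/f_+(w)$, and (17) gives $0<(1/f_+)'\le1/a$. By (19), $a>2-\lambda>1$. The $j$th harmonic is resonant on a $w$-interval of length $8\Omega/j^2$, with $j\ge2$. So the resonant values of $d$ have total measure less than $6\Omega$. Since $d_1\sim\frac25\ell^2$, the breather is stable on all but a fraction $O(\lambda)$ of its range of existence below $d_1$.

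We come lastly to humps that are in phase. Here $F$ may be any nonlinearity with $F(e^{i\vartheta}z)=e^{i\vartheta}F(z)$ that is real and convex on $[0,\infty)$, has $F(0)=F'(0)=0$, and is $C^2$ near $0$ and near the values $\phi_n$. This includes (1) and the cubic case $F(z)=|z|^2z$. The profile $\phi$ is real, $\Omega>2$, and humps are defined as before by the positive root of $F(c)=\delta c$. Criterion (a) holds unchanged, with $L_+=H-F'(\phi)$ and $L_-=H-F(\phi)/\phi$.

**(IV)** *A breather has at least as many positive growth rates as it has pairs of consecutive humps of equal sign.*

Counts of this kind were obtained in [2] at weak coupling and in [3] for distant pulses. Neither restriction is needed in (IV).

Let the humps be $C_1,\dots,C_M$, with signs $\sigma_i$. Choose $0<c'<c$ so that no $|\phi_n|$ lies in $[c',c)$, and set $u^{(i)}=(\phi-\sigma_ic')1_{C_i}$. For $n\in C_i$, taking $\sigma_i=1$,
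$$
(L_+u^{(i)})_n=\big[F(\phi_n)-F'(\phi_n)(\phi_n-c')-\delta c'\big]-\sum_{n'=n\pm1,\ n'\notin C_i}(c'-\phi_{n'}).\tag{26}
$$
By convexity, the bracket is at most $F(c')-\delta c'<0$. Every term of the sum is positive.

Two different $u^{(i)}$ are coupled by $L_+$ only if their humps touch. The signs are then opposite, with adjacent values $c'+A$ and $-c'-A'$, say. For coefficients $t,t'$, the contribution of that bond to the quadratic form is
$$
-t^2A(2c'+A')-t'^2A'(2c'+A)+2tt'AA'\le0 .
$$
So $L_+$ is negative definite on an $M$-dimensional space, and $n(\hat L_+)\ge M-1$.

Every nodal domain contains a hump, by (2). Hence $n(\hat L_-)$ equals the number of consecutive pairs of opposite sign. There are $M-1$ consecutive pairs in all, so (a) proves (IV).

In particular, the in-phase 2-site breather of [7] is unstable for every $N\ge2$, and so is every nodeless breather with more than one hump. The stable nodeless breathers of (1), among those with no site at the threshold, are therefore exactly the ones given by (8).

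For breathers with nodes the classification is not complete. We have not decided the nonlinear stability of a linearly stable antiphase breather with a resonant harmonic or a second internal mode. Parameters violating (14), and other sign-alternating configurations, are also not covered.
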